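\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Feedback Stabilization of Ginzburg--Landau Spiral Waves\\ by a Single Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiral waves of the complex Ginzburg--Landau equation on disks and spheres are often unstable. Schneider, de Wolff, and Dai showed that a noninvasive feedback, made of a space shift and a time delay, stabilizes the waves of the lowest nodal classes, whatever their number of arms. We give a short proof of their theorems. The symmetric part of the controlled linearization is positive except in the gauge direction, and one energy estimate for its quadratic form absorbs the delay, the complex coefficients, and the nonlinearity together. The proof needs no shooting argument, characteristic equation, spectral perturbation theory, or principle of linearized stability. It also gives explicit admissible shifts and gains.

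\medskip\noindent
\textbf{Keywords:} Ginzburg--Landau equation, spiral waves, delayed feedback, energy estimate, orbital stability
\end{abstract}

\section{Introduction}\label{sec:intro}

The complex Ginzburg--Landau equation
\begin{equation}\label{gl}
\partial_t\Psi=(1+i\eta)\,\Delta\Psi+\lambda\bigl(1-(1+i\beta)|\Psi|^2\bigr)\Psi,
\qquad \lambda>0,\quad \eta,\beta\in\R,
\end{equation}
on a compact surface of revolution $\M$ has \emph{$m$-armed spiral waves} $e^{-i\Omega t}u(s)e^{im\varphi}$ among its solutions. Here $\Delta$ denotes the Laplace--Beltrami operator and $(s,\varphi)$ are polar coordinates. Dai \cite{Da21} and Dai and Lappicy \cite{DaLa21} constructed these waves for small $\eta,\beta$. They are labeled by their \emph{nodal class} $j$, the number of interior zeros of $u$ at $\eta=\beta=0$. Many of them are unstable; see \cite{Ch20,DaLa21,Se05}.

Schneider, de Wolff, and Dai \cite{SWD22} stabilized the class $j=0$, and in spherical geometry also the class $j=1$. Following Schneider's control triple method \cite{Sch16}, which extends the scheme of Pyragas \cite{Py92}, they add to \eqref{gl} a term
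\[
b\,\bigl(\Psi(t,x)-h\,\Psi(t-\tau,gx)\bigr)
\]
that vanishes on the chosen wave. Their proof is spectral. It analyzes a singular Sturm--Liouville problem by shooting, derives characteristic equations for the coupled Fourier blocks of the linearization, and locates their roots, first for $\tau=0$ and then for small $\tau$. It then perturbs the spectrum of the delay semigroup in $(\eta,\beta)$ and appeals to linearized stability for partial delay equations. We know of no other proof. The later stabilization results \cite{SchDa23,Si26} concern other equations and controls, and they too proceed through the spectrum.

Our proof rests on two observations. First, within its own symmetry class the wave at $\eta=\beta=0$ is the ground state of a scalar Schr\"odinger operator. On all other classes a crude lower bound suffices, because the gain may be large. This yields a positive quadratic form. Second, the dissipation of this form controls $\partial_t\Psi$ in the rotating frame, and the error caused by the delay is an integral of that derivative over an interval of length $\tau$. So the error is absorbed when $\tau$ is small.

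The control, and the idea that it must act on every unstable mode, belong to \cite{SWD22}. The tools that we combine are classical. Lemma~\ref{lem:ground} is the usual argument for ground states \cite[Chapter~11]{LiLo01}. Comparing Fourier modes of the second variation is standard for vortices \cite{Mi95,dPLMWY26}, and so is fixing a phase by orthogonality in the theory of solitary waves \cite{We85}. Small delays are treated as perturbations of the undelayed equation in \cite[Section~5.4]{HaVL93} and \cite{Ba02}; see \cite{Te98} for the small-gain viewpoint and \cite{FrOr09} for Lyapunov functionals. The small-delay theorem of \cite{Ba02} concerns linear hyperbolic problems, so it does not apply here: the gauge symmetry always produces a zero eigenvalue.

Section~\ref{sec:example} shows the mechanism in an example. Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:results} states the theorem, and Section~\ref{sec:proof} contains the whole proof.

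\section{From positivity to control -- an example}\label{sec:example}

This section is an illustration, and nothing later depends on it. Take the unit sphere, $\eta=\beta=0$, and the one-armed equilibrium $\psi_*=u(s)e^{i\varphi}$ with $u>0$. Let $SV(s,\varphi)=e^{i\zeta}V(s,\varphi-\zeta)$, and add the feedback $b(\Psi-S\Psi)$ with $b<0$. The linearization $L$ at $\psi_*$ satisfies
\[
-\Re\int_\M LV\,\overline V=\int_\M\bigl(|\nabla V|^2-\lambda(1-u^2)|V|^2\bigr)
+\frac{|b|}{2}\int_\M|V-SV|^2+2\lambda\int_\M\bigl(\Re(\overline{\psi_*}V)\bigr)^2 .
\]
Only the last integral couples different Fourier modes $v(s)e^{in\varphi}$, and it is nonnegative. The first integral is nonnegative for $n=1$, because $u$ is a positive solution of the associated radial equation. It is then nonnegative for every $n\neq0$, since it increases with $|n|$. For $n=0$ it is at least $-\lambda\int|V|^2$, while the second term equals $|b|(1-\cos\zeta)\int|V|^2$. Hence the whole form is nonnegative once $|b|(1-\cos\zeta)\ge\lambda$.

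A delay in the feedback adds the term $bS(\Psi(t)-\Psi(t-\tau))$. In the mean square over time, this term is at most $|b|\tau$ times $\partial_t\Psi$, up to a contribution of the initial history.

\section{Setting and spiral waves}\label{sec:setting}

The setting is that of \cite[Section~3]{SWD22}. The surface $\M$ is of class $C^{2,\upsilon}$ and carries the metric $\mathrm{d}s^2+a(s)^2\mathrm{d}\varphi^2$, with $s\in[0,s_*]$ and $\varphi\in S^1=\R/2\pi\mathbb{Z}$. Here $a(0)=0$ and $a>0$ on $(0,s_*)$, and we put $\bar a:=\max a$. In \emph{spherical geometry} there is no boundary and $a(s_*-s)=a(s)$. In \emph{circular geometry} $a(s_*)>0$, and we impose $\alpha_1\Psi+\alpha_2\partial_s\Psi=0$ at $s=s_*$, where $\alpha_1\alpha_2\ge0$ and $(\alpha_1,\alpha_2)\ne(0,0)$.

On $L^2=L^2(\M,\C)$, with norm $\|\cdot\|$, we write
\[
(V,W):=\int_\M V\,\overline W,\qquad \langle V,W\rangle:=\Re\,(V,W).
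\]
Orthogonality and adjoints refer to the real product $\langle\cdot,\cdot\rangle$. The operator $-\Delta$ is self-adjoint and nonnegative, with compact resolvent. Let $X^r$ be the domain of $(1-\Delta)^{r/2}$, with norm $\|V\|_r:=\|(1-\Delta)^{r/2}V\|$. Thus $X^2$ is $H^2$ with the boundary condition, and $X^1$ is $H^1$, or $H^1_0$ if $\alpha_2=0$. On $X^1$ we read $\langle-\Delta V,V\rangle$ as a quadratic form. For $V=v(s)e^{in\varphi}$,
\begin{equation}\label{form}
\langle-\Delta V,V\rangle=2\pi\int_0^{s_*}\Bigl(|v'|^2+\frac{n^2}{a^2}|v|^2\Bigr)a\dd s
+2\pi\,\frac{\alpha_1}{\alpha_2}\,a(s_*)|v(s_*)|^2 ,
\end{equation}
where the last term is omitted in the spherical and Dirichlet cases. Since $H^1\subset L^6$, the cubic map $U\mapsto|U|^2U$ is smooth from $X^1$ to $L^2$, and Lipschitz on bounded sets.

Fix $m\in\mathbb{N}$, a nodal class $j$, and $\lambda>\lambda_j^m$, where $\lambda_0^m<\lambda_1^m<\dots$ are the eigenvalues of $-\Delta$ on functions $v(s)e^{im\varphi}$. The waves to be stabilized are the solutions
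\[
\Psi_j(t)=e^{-i\Omega t}\psi,\qquad \Omega=\Omega(\eta,\beta)\in\R,\qquad \psi=u_j(s\,|\,\eta,\beta)\,e^{im\varphi}\in X^2,
\]
of \eqref{gl} that are obtained in \cite{Da21,DaLa21} by continuation from $\eta=\beta=0$ with the implicit function theorem. We write $\psi_*=u(s)e^{im\varphi}$ for $\psi$ at $\eta=\beta=0$. We use only the following basic properties of this family, none of which concerns stability.
\begin{itemize}
\item[(W1)] The profile $u$ is real and has exactly $j$ zeros in $(0,s_*)$.
\item[(W2)] In spherical geometry, $\psi(s_*-s,\varphi)=(-1)^j\psi(s,\varphi)$.
\item[(W3)] $\Omega(0,0)=0$, and $(\Omega,\psi)\to(0,\psi_*)$ in $\R\times X^1$ as $(\eta,\beta)\to(0,0)$.
\end{itemize}
The wave is determined up to a constant phase factor. We choose this factor so that $(\psi,\psi_*)>0$, which preserves (W3).

\section{The control and the main result}\label{sec:results}

We treat two cases together:
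\begin{itemize}
\item[(A)] either geometry, $j=0$, $R(s):=s$, and $\Sigma:=\{1\}$;
\item[(B)] spherical geometry, $j\in\{0,1\}$, $R(s):=s_*-s$, and $\Sigma:=\{1,-1\}$.
\end{itemize}
For $\zeta\in S^1$ define
\[
SV(s,\varphi):=(-1)^je^{im\zeta}\,V(R(s),\varphi-\zeta).
\]
This operator is unitary, commutes with $\Delta$, and fixes $\psi$ and $\psi_*$. Therefore $\Psi_j$ solves the control system of \cite{SWD22},
\begin{equation}\label{control}
\partial_t\Psi=(1+i\eta)\,\Delta\Psi+\lambda\bigl(1-(1+i\beta)|\Psi|^2\bigr)\Psi
+b\,\bigl(\Psi-e^{-i\Omega\tau}S\Psi(t-\tau)\bigr).
\end{equation}
So does $e^{i\omega}\Psi_j$ for each $\omega\in\R$. As in \cite{SWD22}, stability is understood modulo this gauge symmetry. Put
\begin{equation}\label{kappa}
\kappa(\zeta):=\min\bigl\{1-\sigma\cos((m-n)\zeta):\ n\in\mathbb{Z},\ n^2<\lambda\bar a^2,\ \sigma\in\Sigma,\ (n,\sigma)\ne(m,1)\bigr\}.
\end{equation}
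This is a minimum of finitely many nonnegative functions, each with finitely many zeros. Hence $\kappa(\zeta)>0$ \emph{for all but finitely many} $\zeta\in S^1$.

\begin{theorem}[Selective stabilization]\label{thm}
In case \emph{(A)} or \emph{(B)}, suppose that
\[
\kappa(\zeta)>0\qquad\text{and}\qquad b\le\tilde b(\zeta):=-\lambda/\kappa(\zeta).
\]
Then there are $\tilde\tau,\varepsilon>0$ such that $\Psi_j$ is a locally exponentially stable solution of \eqref{control} for all $\tau\in[0,\tilde\tau)$ and $\eta,\beta\in(-\varepsilon,\varepsilon)$.

More precisely, for each $r\in[1,2)$ there are $\gamma,\rho_0,C>0$, independent of $\tau,\eta,\beta$, with the following property. Every history $\Psi\in C([-\tau,0],X^r)$ with $\rho:=\max_{[-\tau,0]}\|\Psi-\Psi_j\|_r\le\rho_0$ generates a global solution, and there is a phase $\omega_\infty$ with $|\omega_\infty|\le C\rho$ and
\begin{equation}\label{decay}
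\|\Psi(t)-e^{i\omega_\infty}\Psi_j(t)\|_r\le C\rho\,e^{-\gamma t/2}\qquad\text{for } t\ge0 .
\end{equation}
\end{theorem}

Three comments relate this statement to \cite{SWD22}.
\begin{itemize}
\item Case (A) is Theorem~4.1 there, and case (B) with $j=1$ is Theorem~4.2. Case (B) on the unit sphere also contains Theorem~2.1.
\item The range of $r$ includes the interpolation spaces $H^{2\alpha}$, $1/2<\alpha<1$, used there. The spectral formulation of stability follows as well; see the first remark after the proof.
\item The exceptional shifts and the threshold $\tilde b$ are explicit, whereas in \cite{SWD22} they are expressed through the unstable spectrum of the wave. Moreover, one $\varepsilon$ serves for all $\tau\in[0,\tilde\tau)$.
\end{itemize}

\section{Proof of stabilization}\label{sec:proof}

The proof has three steps. We find a positive quadratic form, differentiate it along solutions, and integrate the result in time. Throughout, $\zeta$ and $b$ are fixed as in Theorem~\ref{thm}, and constants $C$ do not depend on $\tau$, $\eta$, $\beta$, or the solution.

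In the rotating frame $U:=e^{i\Omega t}\Psi$, equation \eqref{control} becomes
\begin{equation}\label{forced}
\dot U=G(U)+F,\qquad F(t):=b\,S\bigl(U(t)-U(t-\tau)\bigr),
\end{equation}
with the undelayed vector field
\[
G(U):=(1+i\eta)\,\Delta U+i\Omega U+\lambda\bigl(1-(1+i\beta)|U|^2\bigr)U+b\,(U-SU).
\]
Note that $G(\psi)=0$ and $G(e^{i\omega}U)=e^{i\omega}G(U)$. For $\eta=\beta=0$, the derivative of $G$ at $\psi_*$ is
\[
L=-P+\tfrac{|b|}{2}\,(S-S^{-1}),
\]
where
\begin{equation}\label{P}
PV:=TV+|b|\Bigl(1-\frac{S+S^{-1}}{2}\Bigr)V+2\lambda\Re(\overline{\psi_*}V)\,\psi_*,
\qquad T:=-\Delta-\lambda(1-u^2).
\end{equation}
Both $T$ and $P$ differ from $-\Delta$ by bounded symmetric operators. So they are self-adjoint with domain $X^2$ and have compact resolvent. Equation \eqref{gl} for $\psi_*$ says that $T\psi_*=0$.

\subsection{Positivity without delay}

The space $L^2$ is the orthogonal sum of the symmetry classes
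\[
Y_n^\sigma:=\bigl\{v(s)e^{in\varphi}\in L^2:\ (-1)^j\,v\circ R=\sigma v\bigr\},\qquad n\in\mathbb{Z},\ \sigma\in\Sigma .
\]
Each class reduces $T$, and $S$ acts on $Y_n^\sigma$ as the scalar $\sigma e^{i(m-n)\zeta}$. The wave $\psi_*$ lies in $Y_m^1$.

\begin{lemma}[Ground state]\label{lem:ground}
On $Y_m^1$ the operator $T$ is nonnegative, with kernel $\C\psi_*$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least eigenvalue of $T$ on $Y_m^1$. The radial equation has real coefficients, so it suffices to consider eigenfunctions $ve^{im\varphi}$ for $\mu$ with $v$ real. Put $w:=|v|\operatorname{sgn}u$. If $j=0$, then $\operatorname{sgn}u$ is constant. If $j=1$, then $u$ and $v$ are odd about $s_*/2$, so $\operatorname{sgn}u$ jumps only at $s_*/2$, where $v$ vanishes. In both cases $we^{im\varphi}\in X^1\cap Y_m^1$, with $|w|=|v|$ and $|w'|=|v'|$ almost everywhere. By \eqref{form}, $we^{im\varphi}$ also minimizes the Rayleigh quotient of $T$ on $Y_m^1$, so it is an eigenfunction for $\mu$. It is not orthogonal to $\psi_*\in\ker T$, because $wu=|v||u|$. Hence $\mu=0$.

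Both $v$ and $w$ solve a regular linear second-order ODE on $(0,s_*)$, so they are $C^1$ there. Fix $s_0\in(0,s_*)$ with $u(s_0)\ne0$. If $v(s_0)=0$, differentiability of $w=\pm|v|$ at $s_0$ would force $v'(s_0)=0$ and thus $v\equiv0$. So evaluation at $s_0$ is injective on the real profiles in the kernel, and these are the multiples of $u$.
\end{proof}

\begin{lemma}[Positivity]\label{lem:positive}
We have $P(i\psi_*)=0$. For $V\perp i\psi_*$ in $X^1$ and in $X^2$, respectively,
\begin{equation}\label{coercive}
C^{-1}\|V\|_1^2\le\langle PV,V\rangle\le C\|V\|_1^2,\qquad \|V\|_2\le C\|PV\| .
\end{equation}
Moreover,
\begin{equation}\label{identity}
\langle PV,LV\rangle=-\|PV\|^2\qquad\text{for } V\in X^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two terms of $P$ in \eqref{P} preserve each class $Y_n^\sigma$. On $Y_m^1$ their sum is $T$, and Lemma~\ref{lem:ground} applies. On any other class, \eqref{form} bounds their quadratic form from below by
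\[
\Bigl(\frac{n^2}{\bar a^2}-\lambda+|b|\bigl(1-\sigma\cos((m-n)\zeta)\bigr)\Bigr)\|V\|^2+\lambda\|uV\|^2 .
\]
The bracket is nonnegative. This is clear if $n^2\ge\lambda\bar a^2$, and otherwise it follows from $|b|\kappa(\zeta)\ge\lambda$. Also $\|uV\|>0$ for $V\neq0$. So the first two terms of $P$ give a nonnegative form that vanishes only on $\C\psi_*$. The third term contributes $2\lambda\|\Re(\overline{\psi_*}V)\|^2$, which vanishes at $V=c\,\psi_*$ exactly when $\Re c=0$. Thus $P\ge0$ and $\ker P=\R\,i\psi_*$.

The spectrum of $P$ is discrete, so $\|V\|^2\le C\langle PV,V\rangle$ and $\|V\|\le C\|PV\|$ for $V\perp i\psi_*$. Since $P+\Delta$ is bounded, \eqref{coercive} follows.

Finally, $S$ commutes with each term of $P$, because it commutes with $\Delta$ and fixes $\psi_*$. Hence $\langle PV,SV\rangle=\langle PS^{-1}V,V\rangle=\langle PV,S^{-1}V\rangle$, which gives \eqref{identity}.
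\end{proof}

\subsection{The energy estimate}

We recall the standard local theory for \eqref{forced}. For $\tau>0$ the delayed term is a known forcing on successive intervals of length $\tau$. The contraction principle therefore gives a unique maximal solution for every history in $C([-\tau,0],X^1)$ and every $\tau\geq0$. It continues as long as $\|U\|_1$ stays bounded. On compact intervals $[0,t_1]$ of existence it belongs to $C(X^1)\cap L^2(X^2)\cap H^1(L^2)$, as one sees by expanding in eigenfunctions of $\Delta$. For any $V$ in this class, $\langle PV,V\rangle$ is absolutely continuous with derivative $2\langle PV,\dot V\rangle$.

Whenever $(U,\psi_*)\ne0$, we separate the phase by writing
\begin{equation}\label{phase}
U=e^{i\omega}(\psi+V),\qquad \omega:=\arg\,(U,\psi_*).
\end{equation}
Both $(\psi+V,\psi_*)$ and $(\psi,\psi_*)$ are real, so $V\perp i\psi_*$. Let $\mathcal{U}_\delta\subset X^1$ be the open set on which $(U,\psi_*)\ne0$ and $\|V\|_1<\delta$.

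\begin{lemma}[Dissipation]\label{lem:energy}
There are $\varepsilon,\delta>0$ and $\gamma\in(0,1/2]$, independent of $\tau$, such that for $|\eta|,|\beta|<\varepsilon$ the function $\Q:=\langle PV,V\rangle$ satisfies
\begin{equation}\label{energy}
\dot\Q+\gamma\,\Q+\gamma\,\|\dot U\|^2\le9\,\|F\|^2
\end{equation}
almost everywhere, as long as the solution $U$ of \eqref{forced} stays in $\mathcal{U}_\delta$.
\end{lemma}

\begin{proof}
Write $o(1)$ for quantities that tend to zero uniformly as $\varepsilon,\delta\to0$. By (W3), the segment from $\psi$ to $\psi+V$ lies within distance $o(1)$ of $\psi_*$ in $X^1$, and $\eta,\beta,\Omega=o(1)$. On this segment the derivative of $G:X^2\to L^2$ therefore differs from $L$ by $o(1)$ in norm. Since $G(\psi)=0$, the mean value theorem and \eqref{coercive} give
\begin{equation}\label{expansion}
e^{-i\omega}\dot U=G(\psi+V)+e^{-i\omega}F=LV+E,\qquad \|E\|\le o(1)\|PV\|+\|F\| .
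\end{equation}
For small $\varepsilon,\delta$ we also have $|(U,\psi_*)|\ge\frac12\|\psi_*\|^2$ on $\mathcal{U}_\delta$. So \eqref{expansion} and \eqref{phase} yield
\begin{equation}\label{speed}
\|\dot U\|\le C\|PV\|+\|F\|,\qquad
|\dot\omega|\le\frac{|(\dot U,\psi_*)|}{|(U,\psi_*)|}\le C\|\dot U\| .
\end{equation}
Now $\dot V=LV+E-i\dot\omega(\psi+V)$ and $PV\perp i\psi_*$. By \eqref{identity}, \eqref{expansion}, and \eqref{speed},
\begin{align*}
\tfrac12\dot\Q&=-\|PV\|^2+\bigl\langle PV,\;E-i\dot\omega\,(\psi+V-\psi_*)\bigr\rangle\\
&\le-(1-o(1))\|PV\|^2+(1+o(1))\|PV\|\,\|F\| .
\end{align*}
Fix $\varepsilon,\delta$ so small that the right-hand side is at most $-\frac34\|PV\|^2+2\|PV\|\|F\|$. Young's inequality then gives
\[
\dot\Q\le-\|PV\|^2+8\|F\|^2 .
\]
By \eqref{coercive} and \eqref{speed}, $\Q+\|\dot U\|^2\le C\|PV\|^2+2\|F\|^2$. Adding $\gamma:=\min\{1/C,1/2\}$ times this inequality proves \eqref{energy}.
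\end{proof}

\subsection{Stabilization with delay}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
Take $\varepsilon,\delta,\gamma$ from Lemma~\ref{lem:energy}, define $\tilde\tau>0$ by
\begin{equation}\label{tau}
36\,b^2\,\tilde\tau^2e^{\gamma\tilde\tau}=\gamma ,
\end{equation}
and let $0\le\tau<\tilde\tau$. We begin with $r=1$.

The coordinates $(\omega,V)$ in \eqref{phase} are Lipschitz near $U=\psi$, uniformly in $\eta,\beta$, and vanish there. So for small $\rho$ we have $|\omega(0)|+\|V(0)\|_1\le C\rho$ and $U(0)\in\mathcal{U}_\delta$. Let $[0,t_*)$ be the maximal interval on which $U$ exists and stays in $\mathcal{U}_\delta$.

Any two values of the history differ by at most $2\rho$ in $L^2$. By the definition of $F$ and the Cauchy--Schwarz inequality,
\[
\|F(t)\|^2\le2b^2\tau\int_{\max\{t-\tau,0\}}^{t}\|\dot U(\theta)\|^2\dd\theta+8b^2\rho^2\,\mathbf{1}_{[0,\tau]}(t).
\]
Put $I(t):=\int_0^te^{\gamma\theta}\|\dot U(\theta)\|^2\dd\theta$, which is finite for $t<t_*$. Fubini's theorem and \eqref{tau} give
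\[
9\int_0^te^{\gamma\theta}\|F(\theta)\|^2\dd\theta\le18\,b^2\tau^2e^{\gamma\tau}I(t)+C\rho^2\le\frac\gamma2\,I(t)+C\rho^2 .
\]
Multiplying \eqref{energy} by $e^{\gamma t}$ and integrating, we obtain
\begin{equation}\label{final}
e^{\gamma t}\Q(t)+\frac\gamma2\,I(t)\le\Q(0)+C\rho^2\le C\rho^2\qquad\text{for } 0\le t<t_* .
\end{equation}

By \eqref{coercive}, $\|V(t)\|_1\le C\rho\,e^{-\gamma t/2}$. For small $\rho_0$ this is below $\delta/2$, so $U$ can neither blow up nor leave $\mathcal{U}_\delta$. Hence $t_*=\infty$. By \eqref{speed} and \eqref{final},
\[
\int_t^\infty|\dot\omega(\theta)|\dd\theta\le C\,I(\infty)^{1/2}\Bigl(\int_t^\infty e^{-\gamma\theta}\dd\theta\Bigr)^{1/2}\le C\rho\,e^{-\gamma t/2}.
\]
So $\omega(t)$ converges at this rate to a limit $\omega_\infty$ with $|\omega_\infty|\le C\rho$. In view of \eqref{phase}, this proves \eqref{decay} for $r=1$.

The case $1<r<2$ follows by smoothing. Let $W:=U-e^{i\omega_\infty}\psi$ and $A:=(1+i\eta)\Delta-1$. Then $\|W(0)\|_r\le C\rho$, since $\psi$ is bounded in $X^2$ by the equation $G(\psi)=0$. The case $r=1$ gives
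\[
\|\dot W(t)-AW(t)\|\le C\bigl(\|W(t)\|_1+\|W(t-\tau)\|\bigr)\le C\rho\,e^{-\gamma t/2}.
\]
The norm of $e^{tA}$ is at most $e^{-t}$ on $X^r$, and at most $\sup_{x\ge1}x^{r/2}e^{-tx}\le Ct^{-r/2}e^{-t/2}$ from $L^2$ to $X^r$. As $r<2$ and $\gamma\le1/2$, variation of constants yields \eqref{decay}.
\end{proof}

\begin{remark}[The spectrum]
The same estimate applies to the linearization of \eqref{forced} at $\psi$. Write its solutions as $i\omega\psi+V$ with $\omega\in\R$ and $V\perp i\psi_*$, and use $G'(\psi)(i\psi)=0$ in \eqref{expansion}. It follows that every solution converges to a point of $\R\,i\psi$ at the rate $e^{-\gamma t/2}$. Thus the gauge eigenvalue $0$ is algebraically simple, and all other eigenvalues have real part at most $-\gamma/2$.
\end{remark}

\begin{remark}[Fewer exceptional shifts]
In case (A), Theorem~\ref{thm} also holds with $\kappa(\zeta)$ replaced by
\[
\min_{1\le\ell\le2m-1}\,(1-\cos\ell\zeta),
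\]
which depends on neither $\lambda$ nor $\M$. Only the facts $P\ge0$ and $\ker P=\R\,i\psi_*$ need checking. The modes $|n|<m$ are treated as in Lemma~\ref{lem:positive}. By \eqref{form} and Lemma~\ref{lem:ground}, $T$ is positive for $|n|>m$ and nonnegative for $|n|=m$. So $P\ge0$, and each $V\in\ker P$ has the form $u\,(c_1e^{im\varphi}+c_2e^{-im\varphi})$ with $\Re(\overline{\psi_*}V)=0$. This forces $c_2=0$ and $\Re c_1=0$. For $m=1$ every $\zeta\ne0$ is thus admissible, with the condition $|b|(1-\cos\zeta)\ge\lambda$ of Section~\ref{sec:example}.
\end{remark}

\end{document}
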